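\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\Phol}{\Pi_{\mathrm{hol}}}
\newcommand{\Peis}{\Pi_{\mathrm{Eis}}}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}

\title{Non-vanishing of quadratic twists of elliptic curves along quadratic polynomials}
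\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\renewcommand{\thefootnote}{}
\footnote{MSC2020: primary: 11G40; secondary: 11F37, 11F67, 11F72}

\begin{abstract}
Let $E$ be an elliptic curve over $\bQ$ and $P$ a quadratic polynomial with distinct roots.
The twists of $E$ by the values of $P$ are expected to include infinitely many curves of
analytic rank zero, unless the root numbers prevent it. We prove this for every $E$ and $P$
when the variable runs over the rational numbers. When it runs over the integers $|n|\leq X$,
we show that the number of different twists of analytic rank zero is either bounded or
$\gg X^{1/6-\epsilon}$. One non-vanishing twist of the right sign forces the second alternative.
So does one such twist of root number $+1$, if $P$ has an integer root, or if $P$ is definite and
a condition at one prime holds. The proofs use the spectral expansion of the product of a cusp
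form of weight $3/2$ and a conjugate theta series, both restricted to arithmetic progressions.
\end{abstract}

\section{Introduction}

For an elliptic curve $E:y^2=f(x)$ over $\bQ$ and $r\in\bQ^\times$, let $E^r$ be the twist
$ry^2=f(x)$ and $w(E^r)$ its root number. If $L(E^r,1)\neq0$, then $w(E^r)=1$, and $E^r(\bQ)$ is
finite by Kolyvagin \cite{Ko}. Goldfeld \cite{Go} predicted that, for square-free $d$,
\begin{align}\label{goldfeld}
\#\{|d|\leq X: L(E^d,1)\neq0\}\sim\tfrac12\#\{|d|\leq X\}\quad\text{as}\quad X\to\infty.
\end{align}
The left hand side is unbounded by Waldspurger \cite{W3} (see also \cite{FH}), and it is
$\gg X/\log X$ by Ono and Skinner \cite{OS}. A proof of \eqref{goldfeld}, based on the work of
Smith \cite{Sm}, has recently been given in \cite{OAI} (see also \cite{BT}).

Much less is known for the twists by the values of a polynomial $P$, that is, for the fibres
of the elliptic surface
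\begin{align}\label{surface}
P(n)y^2=f(x).
\end{align}
For quadratic $P$ with distinct roots, one expects infinitely many non-isomorphic fibres of rank zero
whenever the root numbers allow it. This does not follow from \eqref{goldfeld}: for irreducible
$P$ the relevant $d$ have density zero, even if $n$ is rational. The study of the rational
fibres through moments was begun by Munshi \cite{Mu1,Mu2}, and it has led to fibres of rank
one \cite{HS,HW,WZ}. That method works with the derivative $L'(E^d,1)$. In \cite{HW} its first
moment has size $X\log X$ and error $O(X(\log X)^{1/2+\epsilon})$, whereas the main term for the
central values would have size $X$. The integral fibres are far sparser, since there are about
$X$ of them with conductor up to $X^4$. For these there are estimates of $2$-Selmer groups of
curves with full rational $2$-torsion \cite{KPS}, and results for the congruent number curve
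on average over $P$ \cite{Bo}.

Here we treat rank zero for an individual pair $(E,P)$. Theorem \ref{thm2} proves the expectation
for rational $n$ in full. For integral $n$, let $N_{E,P}(X)$ be the number of classes in
$\bQ^\times/\bQ^{\times2}$ which contain some $P(n)$ with $|n|\leq X$ and $L(E^{P(n)},1)\neq0$.
Theorem \ref{thm1} shows that
\begin{align}\label{main}
N_{E,P}(X)\gg X^{1/6-\epsilon}
\end{align}
as soon as $L(E^{P(n_0)},1)\neq0$ for a single integer $n_0$ at which $P$ has the sign of its leading
coefficient. It also gives two conditions under which root number $+1$ at $n_0$ is enough. For
instance, \eqref{main} holds for $P(n)=n^2+1$ if $L(E,1)\neq0$, and also if $E$ has multiplicative
reduction at two primes $\geq5$, one of which is $3$ modulo $4$. We do not prove that the root
number is the only obstruction in every integral family.

By Waldspurger's theorem, the problem concerns the coefficients $c_g(m^2+h)$ of a cusp form $g$ of
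weight $3/2$, and these make up the $h$-th Fourier coefficient of $yg\bar\theta$ for a theta
series $\theta$. There are three steps: (i) we show that a non-zero Fourier coefficient of a
cuspidal function cannot be small near the real axis; (ii) we translate congruence conditions on
$m$ and $m^2+h$ into representations of $\SL_2(\bZ/p\bZ)$, which lets us make the product cuspidal and
imitate Hecke operators while $m$ stays integral; (iii) we compare the holomorphic part of the
product with ternary theta series.

Spectral methods for sums of Fourier coefficients along $m^2+h$, and the use of the product with
$\bar\theta$, are due to Sarnak \cite{Sa2}, Blomer \cite{Bl}, Templier and Tsimerman \cite{TT}, and
Kuan, Lowry-Duda and Walker \cite{KLW}. Those papers give main terms and upper bounds, while we need a lower
bound for an oscillating sum. A passage from one non-vanishing twist to infinitely many occurs,
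for all characters of a fixed order and with another method, in \cite{BBCFH}. Note that Pell's
equation may already give infinitely many $n$ with $P(n)\in P(n_0)\bQ^{\times2}$, but they all define
the same curve. If $P$ has an integer root, then Pell's equation and \eqref{goldfeld} give only a
power of $\log X$ in place of \eqref{main}. We know of no earlier bound by a power of $X$ in
these families.

\section{Automorphic functions of weight one}

Write $z=x+iy$ and $e(z)=e^{2\pi iz}$. For $4\mid M$, let $L^2(M)$ be the space of square-integrable
functions on the upper half plane with
\[
F(\gamma z)=\frac{cz+d}{|cz+d|}F(z),\qquad
\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma_1(M).
\]
Inner products are divided by the covolume, so that they do not depend on $M$. We recall the
spectral theory from \cite{DFI}. The Laplacian $\Delta=-y^2(\partial_x^2+\partial_y^2)+iy\partial_x$
satisfies $\Delta\geq1/4$. Its discrete spectrum is cuspidal, and the eigenfunctions with eigenvalue
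$1/4$ are the functions $y^{1/2}\varphi(z)$ with $\varphi$ a holomorphic cusp form of weight one. Let $\Phol$
be the projection onto this eigenspace, and $\Peis$ the projection onto the continuous spectrum. For an integer
$h\neq0$, put
\[
A_h(F;y):=\int_0^1F(x+iy)e(-hx)dx,\qquad \cZ_h:=\{F: A_h(F;\cdot)=0\}.
\]

\begin{lem}\label{stable}
The space $\cZ_h\cap L^2(M)$ is closed, and is stable under all bounded Borel functions of $\Delta$.
In particular it is stable under $\Peis$ and the projections onto eigenspaces.
\end{lem}

\begin{proof}
The space is the orthogonal complement of the incomplete Poincar\'e series of index $h$, so it is
closed. For $k\in C_c^\infty(\mathbb R)$, the operator $\int k(s)\cos(s\sqrt{\Delta-1/4})ds$ is
induced by an invariant integral operator of finite range on the upper half plane. The latter
commutes with all horizontal translations, so it preserves $\cZ_h$. These functions of $\Delta$
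separate the points of the spectrum and have no common zero. Hence they generate the von Neumann
algebra of $\Delta$.
\end{proof}

\begin{lem}\label{growth}
Let $F\in L^2(M)$ be cuspidal, with $\Delta^nF\in L^2(M)$ for all $n$, and suppose that
$F\notin\cZ_h$. Then there is $C>1$ such that, for all sufficiently small $Y>0$,
\[
\max_{Y\leq y\leq CY}y^{-1/2}|A_h(F;y)|\geq C^{-1}.
\]
\end{lem}

\begin{proof}
Write $F=\sum_{j\geq0}F_j$, where $\Delta F_j=(1/4+r_j^2)F_j$ and $0=r_0<r_1<\cdots$. Put
$B_j(u):=e^{u/2}A_h(F_j;e^{-u})$. The function $B_0$ is a constant multiple of $\exp(-2\pi he^{-u})$.
For $j\geq1$, we have
\[
B_j''+(r_j^2+\rho(u))B_j=0,\qquad \rho(u):=2\pi he^{-u}-4\pi^2h^2e^{-2u}.
\]
The functions $Z_j^\pm:=(B_j'\pm ir_jB_j)e^{\mp ir_ju}$ satisfy
\[
|(Z_j^\pm)'|=|\rho B_j|\leq\frac{|\rho|}{2r_1}\left(|Z_j^+|+|Z_j^-|\right).
\]
As $\rho$ is integrable on $[0,\infty)$, Gronwall's inequality shows that $|Z_j^+|+|Z_j^-|$
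stays between two positive constant multiples of its value at $0$, uniformly in $j$, and that
$Z_j^\pm$ converge as $u\to\infty$. Thus
\[
B_j(u)=\alpha_je^{ir_ju}+\beta_je^{-ir_ju}+o(1),
\]
where $(\alpha_j,\beta_j)\neq(0,0)$ unless $B_j=0$. This also holds for $j=0$, with $\beta_0=0$.
Moreover, Sobolev's inequality gives
\[
\sup_{u\geq0}|B_j(u)|\ll|B_j(0)|+|B_j'(0)|\ll r_j^4\|F_j\|\ll_n r_j^{-n}\qquad(j\geq1),
\]
which is summable by Weyl's law. Therefore $\sum_jB_j(u)$ differs by $o(1)$ from the absolutely
convergent series $\sum_j(\alpha_je^{ir_ju}+\beta_je^{-ir_ju})$. The frequencies are distinct, so this
series is a non-zero uniformly almost periodic function. Its modulus exceeds half of its
supremum somewhere in every sufficiently long interval.
\end{proof}

Let $T_n$ and $\langle n\rangle$ be the Hecke and diamond operators on $L^2(M)$, normalized so that
\begin{align}\label{hecke}
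A_h(T_nF;y)=n^{1/2}A_{hn}(F;y/n)\qquad\text{for }\gcd(n,hM)=1.
\end{align}
For a prime $p\nmid M$, put $\tau_p:=T_p^*T_p=1+\langle p\rangle^{-1}T_{p^2}$. On a Hecke eigenform it acts by
$|\lambda(p)|^2$, and this number determines the adjoint lift at $p$. A theorem of Ramakrishnan
\cite[Theorem 4.1.2]{Ra} states that two cuspidal representations of $\mathrm{GL}_2$ whose
adjoint lifts agree at almost all primes are twists of each other by a character.

\begin{lem}\label{separate}
Let $h\mid M$ and let $F\in L^2(M)$ be an eigenfunction of $\Delta$. For each $p\nmid M$, let
$f_p$ be an injective function on the spectrum of $\tau_p$ in the eigenspace of $F$. Suppose that
$\prod_{p\in J}f_p(\tau_p)F\in\cZ_h$ for every finite set $J$ of primes not dividing $M$,
including the empty set. Then $F\in\cZ_{hn}$ for all positive $n\equiv1\bmod M$.
\end{lem}

\begin{proof}
Decompose $F$ into Hecke eigenforms, and collect those which are twists of each other. This
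gives $F=G_1+\cdots+G_s$, where $f_p(\tau_p)G_i=x_{i,p}G_i$ with scalars $x_{i,p}$. By Ramakrishnan's theorem
there are distinct primes $p_2,\dots,p_s$ with $x_{1,p_i}\neq x_{i,p_i}$. The function
$\prod_{i\geq2}(f_{p_i}(\tau_{p_i})-x_{i,p_i})F$ is a non-zero scalar times $G_1$, and it lies in
$\cZ_h$ by assumption. Hence $G_1\in\cZ_h$, and in the same way all $G_i\in\cZ_h$.

If a form and its twist by $\chi$ both have conductor dividing $M$, then the conductor of $\chi$
divides $M$. Indeed, if its exponent at some prime were $k>\mathrm{ord}_pM$, the exponent for the
twist would be $2k$. So $T_n$ acts on each $G_i$ by a scalar when $n\equiv1\bmod M$. Thus
$T_nF\in\cZ_h$, and \eqref{hecke} completes the proof.
\end{proof}

For $p\nmid M$, put $\Gamma=\Gamma_1(M)$ and $\Gamma'=\alpha^{-1}\Gamma\alpha$, where
$\alpha=\mathrm{diag}(p,1)$. Then $\Gamma\cap\Gamma'=\Gamma\cap\Gamma_0(p)$. On functions automorphic for
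$\Gamma\cap\Gamma'$, let $\pr_p$ and $\pr_p'$ be the averages over $\Gamma$ and $\Gamma'$. They are
orthogonal projections commuting with $\Delta$, and
\begin{align}\label{prpr}
\pr_p\pr_p'=\frac{p}{(p+1)^2}\tau_p\quad\text{on }L^2(M).
\end{align}
Adelically they are the averages over two maximal compact subgroups of $\SL_2(\bQ_p)$. Hence they
do not depend on $M$, and the operators at different primes commute.

From now on $\Pi$ denotes either $\Phol$ or $\Peis$. We have $0\leq\tau_p\leq4$ on $\Pi L^2(M)$.
For $\Phol$ this is the theorem of Deligne and Serre \cite{DS}. The range of $\Peis$ is spanned
by wave packets of Eisenstein series $E_{\chi_1,\chi_2}(kz,1/2+ir)$, where $\chi_i$ is
primitive modulo $q_i$ and $kq_1q_2\mid M$ (see \cite{Yo}). These have character $\chi_1\chi_2$ and
$T_p$-eigenvalue $\chi_1(p)p^{ir}+\chi_2(p)p^{-ir}$. So we can define
\[
R_p:=\Big(1-\frac{p}{(p+1)^2}\tau_p\Big)^{-1}\quad\text{on }\Pi L^2(M).
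\]
We also see that
\begin{align}\label{eis}
\tau_p=4\cos^2\big(\sqrt{\Delta-1/4}\,\log p\big)\quad\text{on }\Peis L^2(M),\text{ if }p\equiv1\bmod M.
\end{align}

\begin{lem}\label{old}
Let $F'$ be a square-integrable function automorphic for $\Gamma\cap\Gamma'$, with $\pr_pF'=F$
and $\pr_p'F'=0$. Then $\Pi F'=(1-\pr_p')R_p\Pi F$.
\end{lem}

\begin{proof}
By \eqref{prpr}, the difference of the two sides is killed by both $\pr_p$ and $\pr_p'$. So it is
enough to show that the range of $\Pi$ on $\Gamma\cap\Gamma_0(p)$ is spanned by functions
automorphic for $\Gamma$ or for $\Gamma'$.

A holomorphic newform of weight one, whose level is exactly divisible by $p$ and whose character
$\chi$ is unramified at $p$, would have $a_p^2=\chi(p)/p$ by \cite[Theorem 4.6.17]{Mi}. This is
impossible, since $a_p$ is an algebraic integer \cite{DS}. So all holomorphic cusp forms are old
at $p$. For the Eisenstein series, $p^2\nmid q_1q_2$ and $\chi_1\chi_2$ is unramified at $p$.
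Hence $p\nmid q_1q_2$, and they are old at $p$ as well.
\end{proof}

\section{Quadratic twists and forms of weight $3/2$}

\subsection{Central values and Fourier coefficients}

Let $N$ be the conductor of $E$. For a place $v$, let $w_v$ be the local root number and
$(\cdot,\cdot)_v$ the Hilbert symbol, and put $\ve_v(r):=(r,-1)_vw_v(E^r)$. This depends only on the
class of $r$ in $\bQ_v^\times/\bQ_v^{\times2}$, and
\[
\prod_v\ve_v(r)=w(E^r),\qquad \ve_\infty(r)=-\mathrm{sgn}(r),\qquad \ve_p(r)=1\quad(p\nmid N).
\]
If $E^t$ has split multiplicative reduction at $p$, then
\begin{align}\label{split}
\ve_p(r)=\ve_p(t)\iff r/t\in\bQ_p^{\times2}.
\end{align}
For $t>0$ with $w(E^t)=1$, put
\[
\cR_t:=\{r\in\bQ^\times: L(E^r,1)\neq0,\ \ve_v(r)=\ve_v(t)\text{ for all }v\}.
\]

Let $\Mp_2$ be the metaplectic cover of $\SL_2$ and $\bA_f$ the ring of finite adeles. For a positive definite
rational quadratic space $(V,Q)$ and $\Phi\in C_c^\infty(V(\bA_f))$, put
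\[
\theta_\Phi(z):=\sum_{v\in V}\Phi(v)e(Q(v)z).
\]
The map $\Phi\mapsto\theta_\Phi$ is equivariant for the Weil representation of $\Mp_2(\bA_f)$, which
commutes with $\SO(V)(\bA_f)$. A Whittaker functional of index $r$ means a linear form on a
representation of $\Mp_2(\bQ_p)$ which transforms under the upper unipotent subgroup in the same
way as the $r$-th Fourier coefficient.

Since $E$ is modular, Waldspurger's theory applies to it. We collect what we need. Parts 1, 2
and 4 are in \cite{W1,W3} (see \cite{Ku} for a summary, and \cite{BFH} for the unramified
Whittaker functions). Part 3 is the consequence of Waldspurger's formula \cite{W2,BM} and
Hasse's bound.

\begin{fact}\label{wald}
Let $t>0$ and $w(E^t)=1$. There is a space $\cS_t$ of holomorphic cusp forms
$g=\sum_{r\in\bQ_{>0}}c_g(r)e(rz)$ of weight $3/2$ on congruence subgroups, which is an irreducible
representation $\bigotimes_p\sigma_p$ of $\Mp_2(\bA_f)$ and has the following properties.
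\begin{enumerate}
\item We have $c_g(r)\neq0$ for some $g\in\cS_t$ if and only if $r\in\cR_t$.
\item Each $\sigma_p$ has a non-zero Whittaker functional of index $t$. For $p\nmid2N$, $\sigma_p$ is
an irreducible unramified principal series. Its $\SL_2(\bZ_p)$-fixed vectors form a line, on which
the Whittaker functional of each index in $\bZ_p^\times$ is non-zero.
\item If $g\in\cS_t$ is a form on $\Gamma_1(M)$, then $|c_g(r)|^2\ll r^{1/2+\epsilon}L(E^r,1)$
for the positive integers $r$ whose valuations at the primes dividing $M$ are bounded.
\item Let $V$ be positive definite and ternary, and put $d=-\det V$. Suppose that $L(E^d,1)\neq0$, and that
$V$ is isotropic over $\bQ_p$ exactly when $\ve_p(d)=\ve_p(t)$. Then the orthogonal projection
$\Theta(\Phi)$ of $\theta_\Phi$ to $\cS_t$ is non-zero for some $\Phi$. For $g\in\cS_t$, the function
$s\mapsto\langle\theta_{s\Phi},g\rangle$ on $\SO(V)(\bA_f)$ lies in the Jacquet--Langlands transfer
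of the automorphic representation attached to $E^d$.
\end{enumerate}
\end{fact}

The Weyl bound $L(E^r,1)\ll|r|^{1/3+\epsilon}$ for integers $r\neq0$ goes back to Conrey and
Iwaniec \cite{CI}, and holds for every conductor by Nelson \cite[Theorem 1.1]{Ne}. In the situation of
part 3, it gives
\begin{align}\label{weyl}
c_g(r)\ll r^{5/12+\epsilon}.
\end{align}

The part of $g\in\cS_t$ whose exponents lie in a given arithmetic progression is a combination of
translates of $g$, so it again lies in $\cS_t$. In particular the part with integral exponents is a
form in $\cS_t$ on some $\Gamma_1(M)$. Here and below, forms of half-integral weight on
$\Gamma_1(M)$ are taken with the theta multiplier.

For a periodic function $\phi$ on $\bZ$, the series $\theta_\phi=\sum_m\phi(m)e(m^2z)$ has weight $1/2$.
If $g\in\cS_t$ and $\theta_\phi$ are forms on $\Gamma_1(M)$, then $yg\bar\theta_\phi$ and its images under all
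powers of $\Delta$ lie in $L^2(M)$, because they decay rapidly at the cusps. We have
\begin{align}\label{product}
A_h(yg\bar\theta_\phi;y)=y\sum_{m\in\bZ}\overline{\phi(m)}c_g(m^2+h)e^{-2\pi(2m^2+h)y}.
\end{align}
The diamond operators send such a product to another product of the same kind.

\subsection{On $\SL_2(\bZ/p\bZ)$}

Let $p\nmid M$ be a prime, $\chi$ the Legendre symbol modulo $p$, and
$U=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Let $I$ be the right
representation of $\SL_2(\bF_p)$ induced from the character $\chi(d)$ of the lower triangular
subgroup, and $\xi$ its standard generator. It is classical (see \cite[\S5.2]{FuH}) that
$I=I_+\oplus I_-$, where $I_\pm$ are irreducible, inequivalent and of dimension $(p+1)/2$. The
eigenvalues of $U$ on $I_\pm$ are $1$ and the numbers $e(l/p)$ with $\chi(l)=\pm1$. Put
\[
\xi_l:=p^{-1}\sum_{u\bmod p}e(-lu/p)\,\xi|U^u.
\]
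Then $\xi_l\in I_\pm$ when $\chi(l)=\pm1$.

Let $\varphi$ be a form of half-integral weight on $\Gamma_1(M)$, and $\varphi_l$ its part with exponents
$\equiv l\bmod p$. The theta multiplier on $\Gamma_1(4)$ is $(\frac cd)(cz+d)^{1/2}$. By quadratic
reciprocity, an element of $\Gamma_1(M)$ with $p\mid b$ therefore multiplies $\varphi(z/p)$ by $\chi(d)$.
As $\Gamma_1(M)$ maps onto $\SL_2(\bF_p)$, there is a $\Gamma_1(M)$-equivariant map $\iota_\varphi$ from $I$
to modular forms with
\[
\iota_\varphi(\xi)=\varphi(z/p),\qquad \iota_\varphi(\xi_l)=\varphi_l(z/p).
\]

\begin{prop}\label{cusp}
Let $g\in\cS_t$ have integral exponents. Let $h,m_0,q$ be non-zero integers such that $m_0^2+h$ is
not a square. Then there are a multiple $M'$ of $4hq$ and a cuspidal function $F\in L^2(M')$, which
is a difference of two products as in \eqref{product}, such that
\begin{align}\label{cuspcoef}
A_{h'}(F;y)=y\sum_{m\equiv m_0\bmod q}\beta(m)c_g(m^2+h')e^{-2\pi(2m^2+h')y}
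\end{align}
for all $h'\equiv h\bmod M'$. Here $\beta:\bZ/M'\bZ\to\{0,\pm1\}$ is even and $\beta(m_0)=1$.
\end{prop}

\begin{proof}
Put $\theta=\sum_{m\equiv m_0\bmod q}e(m^2z)$, and let $M$ be a multiple of $4hq$ such that $g$ and $\theta$
are forms on $\Gamma_1(M)$. Take a prime $p\geq13$ with $p\nmid m_0M$ and $\chi(m_0^2+h)=-1$. At
least $(p-3)/4\geq2$ classes $l$ modulo $p$ satisfy $\chi(l)=1$ and $\chi(l+h)=-1$. One of them is
$l_0=m_0^2$; let $l_1$ be another. Put
\[
F:=y\big(g_{l_0+h}\overline{\theta_{l_0}}-g_{l_1+h}\overline{\theta_{l_1}}\big),\qquad M':=Mp^2.
\]
Then \eqref{cuspcoef} holds with $\beta(m)=1$ for $m^2\equiv l_0$, $\beta(m)=-1$ for $m^2\equiv l_1$, and
$\beta(m)=0$ otherwise.

It remains to prove that $F$ is cuspidal. Up to a constant, $\tilde F(z):=F(z/p)$ is the image of
\[
\eta:=\xi_{l_0+h}\otimes\bar\xi_{l_0}-\xi_{l_1+h}\otimes\bar\xi_{l_1}\in I_-\otimes\bar I_+
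\]
under the equivariant map $y\,\iota_g\otimes\bar\iota_\theta$. Let $\av$ be the average over the powers of
$U$. We claim that
\begin{align}\label{av}
\av(\eta|\gamma)=0\qquad\text{for all }\gamma\in\SL_2(\bF_p).
\end{align}
We have $\eta|U=e(h/p)\eta$, so $\av(\eta)=0$. By the Bruhat decomposition, it is then enough to
take $\gamma=\omega:=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The only eigenvalue of $U$
common to $I_-$ and $I_+$ is $1$. Hence, for $l=l_0,l_1$,
\[
\av\big((\xi_{l+h}\otimes\bar\xi_l)|\omega\big)=\av(\xi_{l+h}|\omega)\otimes\overline{\av(\xi_l|\omega)}.
\]
The matrix $\delta=\mathrm{diag}(a,a^{-1})$ satisfies $\xi_l|\delta=\chi(a)\xi_{a^2l}$, and it acts by $\chi(a)$
on the $U$-fixed vectors of $I$. Therefore
$\av(\xi_{a^2l}|\omega)=\chi(a)\av(\xi_l|\omega)|\delta^{-1}=\av(\xi_l|\omega)$ for every $l$. So the two terms of $\eta$
contribute equally, and \eqref{av} follows.

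For $\gamma\in\SL_2(\bZ)$, the matrix $\gamma U^M\gamma^{-1}$ lies in $\Gamma_1(M)$. By \eqref{av}, the sum of
its first $p$ powers kills $\tilde F$. Hence the constant term of $\tilde F$ at the cusp
$\gamma\infty$ vanishes. Thus $\tilde F$, and with it $F$, is cuspidal.
\end{proof}

A Hecke operator at $p$ would introduce denominators into the variable $m$ in \eqref{product}.
The next proposition realizes $R_p$ by changing $g$ alone.

\begin{prop}\label{imitate}
Let $4Nh\mid M$, and let $g\in\cS_t$ and $\theta=\theta_\phi$ be forms on $\Gamma_1(M)$. For each finite
set $J$ of primes not dividing $M$, there is $g_J\in\cS_t$ with integral exponents such that
\[
A_h\big(\Pi(yg_J\bar\theta);\cdot\big)=A_h\Big(\prod_{p\in J}R_p\,\Pi(yg\bar\theta);\cdot\Big).
\]
If $J=\{p\}$, then $c_{g_J}(r)=0$ whenever $(\frac rp)=1$.
\end{prop}

\begin{proof}
We may assume that $g\neq0$. First let $J=\{p\}$. Let $\xi^-$ be the component of $\xi$ in $I_-$, and define
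$g^-\in\cS_t$ by $g^-(z/p)=\iota_g(\xi^-)$. Since $\xi^-$ and $\xi$ transform alike under lower triangular
matrices, $g^-$ is a form on $\Gamma_1(M)\cap\Gamma_0(p)$. Its coefficients vanish when $\chi(r)=1$, and
they agree with those of $g$ when $\chi(r)=-1$.

Write $g=g_p\otimes g^p$, where $g_p\in\sigma_p$ is the spherical vector. By Fact \ref{wald}.2,
$g_l\neq0$ when $\chi(l)=-1$, and so $g^-\neq0$. Also $g^-\in\sigma_p\otimes g^p$. The spherical vectors form
a line, so the average of $g^-$ over $\Gamma_1(M)$ is $\nu g$ for a scalar $\nu$. The images of $I_+$
and $I_-$ are orthogonal, which gives $\nu\|g\|^2=\langle g^-,g\rangle=\|g^-\|^2\neq0$. Put
$g_{\{p\}}:=\nu^{-1}g^-$. Then $\pr_p(yg_{\{p\}}\bar\theta)=yg\bar\theta$.

On the other hand, $\theta_l=0$ when $\chi(l)=-1$. Hence $\iota_\theta$ kills the irreducible space
$I_-$. After the substitution $z\mapsto z/p$, the function $yg^-\bar\theta$ therefore lies in an image of
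$I_-\otimes\bar I_+$, which has no invariant vectors. This means that
$\pr_p'(yg_{\{p\}}\bar\theta)=0$, and Lemma \ref{old} applies.

For general $J$, repeat this for one prime after another, enlarging $M$ each time. We obtain
\[
\Pi(yg_J\bar\theta)=\prod_{p\in J}(1-\pr_p')\prod_{p\in J}R_p\,\Pi(yg\bar\theta).
\]
Expand the first product. A term containing $\pr_p'$ has period $1/p$ in $x$, so it lies in
$\cZ_h$, because $p\nmid h$.
\end{proof}

\subsection{On ternary forms over $\bZ_p$}

\begin{lem}\label{local}
Let $p\geq5$. On $\Lambda=\bZ_p\oplus\bZ_p^2$ consider $Q(m,\mathbf x)=m^2+Q'(\mathbf x)$, where $Q'$ is
anisotropic modulo $p$. Let $\Omega$ be the set of $(m,\mathbf x)\in\Lambda$ for which $-Q'(\mathbf x)$ is a
non-zero square modulo $p$. If an $\Mp_2(\bQ_p)$-equivariant map from $C_c^\infty(\bQ_p^3)$ to an
unramified principal series kills $C_c^\infty(\Omega)$, then it is zero.
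\end{lem}

\begin{proof}
Compose the map with evaluation at the identity. By equivariance, it suffices to show that the resulting
distribution $\lambda$ is zero. It is invariant under the upper unipotent subgroup, so it is supported
on the cone $Q=0$. The inducing character is unramified, so $\lambda$ is invariant under dilation by
units, and dilation by $p$ multiplies it by a non-zero constant. Let $(\cdot,\cdot)$ be the bilinear form of
$Q$. For $v\in\Omega$ and $k\geq1$, the kernel of the map contains the characteristic function of
$v+p^k\Lambda$, and hence its Fourier transform. Therefore
\begin{align}\label{fourier}
\sum_{v'\in\Lambda/p^k\Lambda}\lambda(v'+p^k\Lambda)\,e\big((v,v')/p^k\big)=0.
\end{align}

We prove by induction on $k$ that $\lambda(v'+p^k\Lambda)=0$ for all $v'\in\Lambda$. By homogeneity this
implies $\lambda=0$. For a point $\zeta$ of the projective conic $Q=0$ over $\bZ/p^k\bZ$, put
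$\lambda_k(\zeta):=\lambda(v'+p^k\Lambda)$, where $v'$ is any primitive representative. Summing
$e((v,v')/p^k)$ over the unit multiples of $v'$ gives the Ramanujan sum
$p^k\mathbf 1_{p^k\mid(v,v')}-p^{k-1}\mathbf 1_{p^{k-1}\mid(v,v')}$. So \eqref{fourier} becomes
\begin{align}\label{conic}
p^k\sum_{\zeta\perp v}\lambda_k(\zeta)=
\begin{cases}\sum_\zeta\lambda_1(\zeta)-\lambda(p\Lambda),&(k=1),\\ 0,&(k\geq2).\end{cases}
\end{align}
For $k\geq2$ we have used the induction hypothesis twice. It removes the second term of the
Ramanujan sum, which depends only on $v'$ modulo $p^{k-1}$. Together with homogeneity, it also
gives $\lambda(v'+p^k\Lambda)=0$ for $v'\in p\Lambda$.

Modulo $p$, we may identify $-Q'$ with the norm form of $\bF_{p^2}$. The points of the conic are then
$(1,\zeta)$ with $\zeta$ of norm one. As $p\geq5$, there is $m$ such that $m^2-1$ is a non-zero square modulo $p$.
The vector $v=(m,1)$ lies in $\Omega$ and is orthogonal to no point of the conic. Hence the right hand
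side of \eqref{conic} vanishes for $k=1$ too.

If $\eta\neq\pm1$ has norm one, then $v=((\eta+\eta^{-1})/2,\zeta\eta)$ lies in $\Omega$ and is orthogonal
to $(1,\zeta)$ and $(1,\zeta\eta^2)$. Take two points $\zeta',\zeta''$ over $\bZ/p^k\bZ$ whose reductions are
distinct and have square ratio in the group of elements of norm one. They span a line $v^\perp$ with
$v\in\Omega$, and by Hensel's lemma they are the only points of the conic on it. So \eqref{conic} gives
$\lambda_k(\zeta')=-\lambda_k(\zeta'')$. There are $(p+1)/2\geq3$ squares, so each point belongs to a triangle
of such pairs. Hence $\lambda_k=0$. For $k=1$, \eqref{conic} now gives $\lambda(p\Lambda)=0$ as well.
\end{proof}

\section{Main results}

Let $h\neq0$, $q\geq1$ and $m_0$ be integers such that $t:=m_0^2+h$ is positive and $w(E^t)=1$. Put
\[
\cM:=\{m\in\bZ: m\equiv m_0\bmod q,\ m^2+h\in\cR_t\}.
\]
We first show that $\cM$ is large if it is not empty, and then turn to finding one element.

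\subsection{Lemmas}

\begin{lem}\label{many}
If $\cM\neq\emptyset$, then for large $X$ the numbers $m^2+h$ with $m\in\cM$ and $|m|\leq X$
represent $\gg X^{1/6-\epsilon}$ square classes.
\end{lem}

\begin{proof}
We may replace $m_0$ by any element of $\cM$, since this does not change $\cR_t$. So assume that $m_0\in\cM$, and take
$g\in\cS_t$ with integral exponents and $c_g(t)\neq0$.

We first show that $m^2+h$ is a non-square for some $m\in\cM$. Otherwise $\cM$ is finite. Put
$\theta=\sum_{m\equiv m_0\bmod q}e(m^2z)$ and $F=yg\bar\theta$, and choose $M$ as in Proposition
\ref{imitate}. By \eqref{product} and Fact \ref{wald}.1, $A_h(F;y)$ is a non-zero finite sum, and it is
$O(y)$ as $y\to0$. Take a prime $p\equiv1\bmod M$ which divides none of the squares $m^2+h$ with
$m\in\cM$. Then $yg_{\{p\}}\bar\theta\in\cZ_h$. Lemma \ref{stable} and Proposition \ref{imitate} give
$R_p\Peis F\in\cZ_h$. By \eqref{eis} and Lemma \ref{stable} again, $\Peis F\in\cZ_h$. So the cuspidal
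function $F-\Peis F$ has the same $h$-th coefficient as $F$. This contradicts Lemma \ref{growth}.

Thus we may assume that $t$ is not a square. We may also assume that $m_0\neq0$. Indeed, if $m_0=0$,
take a solution of $u_1^2-hu_2^2=1$ with $q\mid u_2\neq0$ and replace $m_0$ by $hu_2$; then
$m_0^2+h=hu_1^2$. Choose $g$ again, on some $\Gamma_1(M)$, with $c_g(t)\neq0$. Replace $q$ by $qtM$,
so that \eqref{weyl} applies to all positive $r=m^2+h$ with $m\equiv m_0\bmod q$.

Now let $F$ be as in Proposition \ref{cusp}. The term $m=m_0$ of \eqref{cuspcoef} is non-zero for
$h'=h$, and a term $m=-m_0$ cannot cancel it. So $F\notin\cZ_h$. Apply Lemma \ref{growth} with
$Y=X^{-2}\log^2X$. The terms with $|m|>X$ are negligible, and we get
\[
\sum_{|m|\leq X,\ m\equiv m_0\bmod q}|c_g(m^2+h)|\gg\frac{X}{\log X}.
\]
Each term is $O(X^{5/6+\epsilon})$ by \eqref{weyl}, and is zero unless $m\in\cM$. So $\cM$ has
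$\gg X^{1/6-\epsilon}$ elements in $[-X,X]$.

Finally, for square-free $d>1$, the equation $m^2-du^2=-h$ has $O_h(\log X)$ solutions with $|m|\leq X$,
uniformly in $d$. This is because $\bQ(\sqrt d)$ has $O_h(1)$ integral ideals of norm $|h|$, and its
fundamental unit is at least $(1+\sqrt5)/2$. For $d=1$ there are $O_h(1)$ solutions.
\end{proof}

\begin{lem}\label{rational}
Suppose that $w(E)=1$, and let $h\in\bQ^\times$. Then the numbers $s^2+h\in\cR_1$ with $s\in\bQ$
represent infinitely many square classes.
\end{lem}

\begin{proof}
After multiplying $h$ by a square, we may assume that it is an integer divisible by $8N$. Take a large
$m_0\equiv1\bmod8N$. Then $t=m_0^2+h$ is a positive non-square, and it is a square in $\bQ_p$ for
$p\mid N$. So $w(E^t)=1$ and $\cR_t=\cR_1$.

By Fact \ref{wald}.2 there is a pure tensor in $\cS_t$ on which all the local Whittaker functionals
of index $t$ are non-zero. Let $g$ be its part with integral exponents. For each $k\geq1$, passing
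to the part with exponents $\equiv t\bmod k$ is a product of local projections, which do not change the values of
these functionals. So this part is a non-zero cusp form, and it has infinitely many non-zero coefficients.

Take $F$ and $M'$ from Proposition \ref{cusp}, with $q=1$. Choose $r\equiv t$ and
$m\equiv m_0$ modulo $hM'$ such that $c_g(r)\neq0$ and $r-m^2$ has the sign of $h$. (Take $r$ large
if $h>0$, and $m$ large if $h<0$.) Then $r-m^2=hn$ with $n>0$ and $n\equiv1\bmod M'$. By
\eqref{cuspcoef}, $F\notin\cZ_{hn}$.

As $F$ is cuspidal, its component $F_j$ in some eigenspace of $\Delta$ is not in $\cZ_{hn}$. Apply
Lemma \ref{separate} with $f_p(x)=x-1$. There is a square-free $k$ prime to $M'$ with
$T_{k^2}\langle k\rangle^{-1}F_j\notin\cZ_h$. By \eqref{hecke} and Lemma \ref{stable},
$\langle k\rangle^{-1}F\notin\cZ_{hk^2}$. Now \eqref{product} and Fact \ref{wald}.1 give an integer $m_1$ with
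$m_1^2+hk^2\in\cR_1$. Apply Lemma \ref{many} with $hk^2$ in place of $h$, and divide by $k^2$.
\end{proof}

\begin{lem}\label{one}
Suppose that $h>0$, and that $E^t$ has split multiplicative reduction at a prime $p_0$ with
$-h\notin\bQ_{p_0}^{\times2}$. Then $\cM\neq\emptyset$.
\end{lem}

\begin{proof}
Assume that $\cM=\emptyset$.

\smallskip\noindent{\bf Step 1: a ternary space.}
By the existence theorem for Hilbert symbols \cite[Ch.\ III, Theorem 4]{Se}, there is
$d_0\in\bQ^\times$ such that $(-h,d_0)_v=-1$ exactly for $v=p_0,\infty$. At each prime $\ell\mid N$
other than $p_0$, the number $t/d_0$ is a local norm from $\bQ(\sqrt{-h})$. By weak approximation, we can
multiply $d_0$ by a global norm so that $t/d_0$ is a square at all these $\ell$. At $p_0$ it is not a norm,
hence not a square, and $d_0<0$. By \eqref{split}, we have $\ve_v(d_0)\neq\ve_v(t)$ exactly for
$v=p_0,\infty$. In particular $w(E^{d_0})=1$.

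Apply Lemma \ref{rational} to $E^{d_0}$. We get an integer $d<0$, equal to $d_0$ times a norm, such that
$L(E^d,1)\neq0$, $\ve_v(d)=\ve_v(d_0)$ for all $v$, and $-hd$ is not a square. Let
$V=\bQ\oplus\bQ^2$ carry the form
\[
Q(m,\mathbf x)=m^2+Q'(\mathbf x),\qquad Q'(\mathbf x)=h(x_1^2-dx_2^2).
\]
It is positive definite, $-\det V=h^2d$, and it is isotropic over $\bQ_\ell$ exactly when
$(-h,d)_\ell=1$, that is, when $\ell\neq p_0$. So Fact \ref{wald}.4 applies.

We call a function on $\bA_f^n$ standard outside $S$ if its factor at each $\ell\notin S$ is the
characteristic function of $\bZ_\ell^n$. Fix a finite set $S$, containing the primes dividing $6Nhdq$, such that
$\Theta(\Phi)\neq0$ for some $\Phi$ standard outside $S$. Take a prime $p\notin S$ with $(\frac{-h}p)=1$
and $(\frac dp)=-1$, and put $S'=S\cup\{p\}$. For $\ell\in S'$, put
$\cU_\ell:=\bZ_\ell^\times\cap(1+q\bZ_\ell)$ and
\[
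\Omega_\ell:=\{(m,\mathbf x)\in V(\bQ_\ell): m\in m_0+q\bZ_\ell,\ Q'(\mathbf x)\in h\,\cU_\ell^2\},
\]
where $\cU_\ell^2$ is the group of squares in $\cU_\ell$. These sets are open, and $\Omega_p$ is the
set $\Omega$ of Lemma \ref{local}.

\smallskip\noindent{\bf Step 2: products of theta series.}
Let $\Phi(m,\mathbf x)=\phi(m)\phi'(\mathbf x)$ be standard outside $S'$ and supported in $\Omega_\ell$ at each
$\ell\in S'$. Suppose that the binary theta series $\theta_{\phi'}$ is a cusp form. We claim that
$g:=\Theta(\Phi)$ is zero.

Both $g$ and $\theta_\phi$ are forms on some $\Gamma_1(M)$, where $4Nhq\mid M$ and $M$ is composed of primes in
$S'$. Write
\[
\Phol(yg\bar\theta_\phi)=y^{1/2}\sum_{r\geq1}a_re(rz).
\]
Since $\cM=\emptyset$, all the functions $yg_J\bar\theta_\phi$ of Proposition \ref{imitate} lie in $\cZ_h$.
By Lemma \ref{stable}, so do all $\prod_{\ell\in J}R_\ell\,\Phol(yg\bar\theta_\phi)$. Each $R_\ell$ is an
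injective function of $\tau_\ell$. Thus Lemma \ref{separate} gives $a_r=0$ for $r\equiv h\bmod hM$.

The same argument applies after $g$ and $\theta_\phi$ are both translated by
$\mathrm{diag}(u,u^{-1})$, with $u\in\prod_{\ell\in S'}\cU_\ell$. Indeed, this preserves the level, the space
$\cS_t$, and the condition that $\phi$ is supported on $m\equiv m_0\bmod q$. It permutes the
residue classes of the exponents through multiplication by $u^{-2}$. Hence $a_r=0$ for every $r$
which lies in $h\,\cU_\ell^2$ for all $\ell\in S'$.

These $r$ form a union of residue classes, which contains all the exponents of $\theta_{\phi'}$. Forms
supported on different classes are orthogonal, because rational translations are unitary. Therefore
\[
\langle g,g\rangle=\langle g,\theta_\phi\theta_{\phi'}\rangle
=\big\langle\Phol(yg\bar\theta_\phi),y^{1/2}\theta_{\phi'}\big\rangle=0.
\]

\smallskip\noindent{\bf Step 3: rotations.}
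Let $\Phi$ be standard outside $S$ and supported in $\Omega_\ell$ at each $\ell\in S$. We claim that
$\Theta(s\Phi)=0$ for all $s\in\SO(V)(\bA_f)$.

Let $\Phi^p$ be the factor of $\Phi$ away from $p$, and let $\rho\in\SO(Q')(\bQ_p)$. This rotation preserves
$\Omega_p$. Any series $\theta_{\rho\phi'-\phi'}$ is cuspidal, since its constant terms are the values at $0$ of
translates of $\rho\phi'-\phi'$ under the Weil representation. By Step 2, the equivariant map
\[
\Psi\longmapsto\Theta\big((\rho\Psi-\Psi)\otimes\Phi^p\big),\qquad \Psi\in C_c^\infty(V(\bQ_p)),
\]
kills $C_c^\infty(\Omega_p)$. Its target is a direct sum of copies of $\sigma_p$, so it is zero by Lemma
\ref{local}.

Fix $g\in\cS_t$ and put $G(s):=\langle\theta_{s\Phi},g\rangle$. Consider the restriction of $G$ to
$\SO(V)(\bQ_p)\cong\mathrm{PGL}_2(\bQ_p)$, and the closed subgroup of left translations which fix it. We have
just shown that this subgroup contains the torus $\SO(Q')(\bQ_p)$. It also contains the stabilizer of
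$\Phi^p$ in $\SO(V)(\bQ)$, which is a cocompact lattice and so is Zariski dense. Its Lie algebra is
therefore a non-zero ideal, and the subgroup is open. Being cocompact, it has finite index, and hence it
contains $\mathrm{PSL}_2(\bQ_p)$.

The function $G$ is left invariant under $\SO(V)(\bQ)$ and right invariant under a compact open subgroup $K$. By
strong approximation for $\mathrm{Spin}(V)$, it is constant on the subgroup $H$ generated by $\SO(V)(\bQ)$,
$K$ and the image of $\mathrm{Spin}(V)(\bA_f)$. The quotient $\SO(V)(\bA_f)/H$ is finite and abelian, and its
characters $\kappa$ are quadratic Hecke characters composed with the spinor norm. We obtain
\[
\sum_\kappa\kappa G=G(1)\sum_\kappa\kappa.
\]
By Fact \ref{wald}.4, the functions $\kappa G$ lie in the transfers of different quadratic twists of
$E^d$. These representations are infinite-dimensional. They are also pairwise inequivalent, because $E$ has
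potentially multiplicative reduction at $p_0$ and so has no complex multiplication. Hence $G=0$,
which proves the claim.

\smallskip\noindent{\bf Step 4: the contradiction.}
Let $V_S=\prod_{\ell\in S}V(\bQ_\ell)$. The open set $\prod_{\ell\in S}\Omega_\ell$ contains the point $(m_0,(1,0))$ of
the quadric $Q=t$ in $V_S$. By Witt's theorem its rotations cover this quadric.

Regard $\Theta$ as a map on $C_c^\infty(V_S)$, with standard factors outside $S$. By the choice of $S$, its image
is a non-zero direct sum of copies of $\bigotimes_{\ell\in S}\sigma_\ell$. By Fact \ref{wald}.2, this image has a
non-zero Whittaker functional of index $t$. Composing it with $\Theta$, we get a non-zero distribution on
$V_S$ supported on the quadric $Q=t$. But by Step 3 this distribution vanishes near every point of
the quadric.
\end{proof}

\subsection{Main theorem}

We can now treat the integral fibres of \eqref{surface}.

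\begin{thm}\label{thm1}
Let $E$ be an elliptic curve over $\bQ$, and let $P(n)=an^2+bn+c\in\bZ[n]$ with $a\neq0$ and
$D:=b^2-4ac\neq0$. Let $n_0$ be an integer with $aP(n_0)>0$ and $w(E^{P(n_0)})=1$. Suppose that
one of the following holds.
\begin{enumerate}
\item[(a)] $L(E^{P(n_0)},1)\neq0$.
\item[(b)] $P$ has an integer root.
\item[(c)] $D<0$, and $E^{P(n_0)}$ has split multiplicative reduction at a prime which does not
split in $\bQ(\sqrt D)$.
\end{enumerate}
Then, for every $\epsilon>0$ and all sufficiently large $X$,
\[
N_{E,P}(X)\gg X^{1/6-\epsilon},
\]
with an implied constant depending on $E$, $P$ and $\epsilon$. All the twists counted have finitely many
rational points.
\end{thm}

\begin{rem}
If $N_{E,P}$ is unbounded, then (a) holds for some $n_0$ with $aP(n_0)>0$. So for every $E$ and $P$, the
function $N_{E,P}(X)$ is either bounded or $\gg X^{1/6-\epsilon}$. In cases (a) and (c), one may restrict $n$
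to any progression through $n_0$, by applying the theorem to $P(kn+n_0)$.
\end{rem}

\begin{rem}
The exponent is $1/2-1/3$, where $1/3$ comes from the Weyl bound. Under the Lindel\"of hypothesis, the same
proof gives $X^{1/2-\epsilon}$. The expected order is $X$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm1}]
Put $m=2an+b$, $m_0=2an_0+b$, $h=-D$ and $q=2|a|$. Then $4aP(n)=m^2+h$, so $E^{P(n)}$ is the twist of
$E^a$ by $m^2+h$. We use the notation of this section for the curve $E^a$. By Lemma \ref{many}, it is enough to show
that $\cM\neq\emptyset$. In case (a) we have $m_0\in\cM$, and case (c) is Lemma \ref{one}.

In case (b) there is $m_1\equiv m_0\bmod q$ with $m_1^2=-h$. Lemma \ref{rational}, applied to $E^{at}$, shows that
$\cR_t$ contains a positive non-square integer $r$. Take a solution of $u_1^2-ru_2^2=1$ with
$u_1\equiv1\bmod q$ and $u_2\neq0$. Then $(m_1u_1)^2+h=r(m_1u_2)^2$, so $m_1u_1\in\cM$.
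\end{proof}

\begin{cor}\label{cor}
Let $P$ be as in Theorem \ref{thm1}. Then $N_{E,P}(X)\gg X^{1/6-\epsilon}$ in each of the following cases.
\begin{enumerate}
\item $P$ has an integer root, and $w(E^r)=1$ for some $r$ with $ar>0$.
\item $L(E,1)\neq0$, $P$ is monic, and $D\not\equiv8\bmod16$.
\item $D<0$, and $E$ has multiplicative reduction at two primes $p_0,p_1\nmid6aD$, with $(\frac D{p_0})=-1$.
\end{enumerate}
\end{cor}

\begin{proof}
1. Multiplying $r$ by a suitable positive integer $\equiv1\bmod8N$, we may assume that $ar$ is not a square.
The Pell equation used above then gives $n_0$ with $P(n_0)\in r\bQ^{\times2}$, and (b) applies.

2. If $D$ is a square, this follows from part 1. Otherwise, the congruence condition allows us to write
$D=m^2-4u^2$ with integers $m\equiv b\bmod2$ and $u\neq0$. Then $P((m-b)/2)=u^2$, and (a) applies.

3. Modulo each $p_i$, the polynomial $P$ takes both non-zero square values and non-square values. Choose $n_0$ modulo
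$p_0$ so that $E^{P(n_0)}$ is split multiplicative there. Fix the square class of $P(n_0)$ at the other
primes of $N$, apart from $p_1$, by congruences. By \eqref{split}, the two unit classes at $p_1$ give
opposite root numbers. Choose the one which gives $+1$, take $n_0$ large, and apply (c).
\end{proof}

\noindent{\bf Example.}
The curve $y^2=x^3-x$ has non-zero central value. By Corollary \ref{cor}.2, the numbers $n^2+1$ with $n\leq X$
include $\gg X^{1/6-\epsilon}$ non-congruent numbers with distinct square-free parts.

Next take $P(n)=n^2-4$. For $n\geq3$, the field $\bQ(\sqrt{n^2-4})$ contains the unit $(n+\sqrt{n^2-4})/2$, so
this polynomial corresponds to ordering real quadratic fields by their units, as in \cite{Sa1}. By Corollary
\ref{cor}.1, if some real quadratic twist of $E$ has root number $+1$, then there are $\gg X^{1/6-\epsilon}$ real
quadratic fields $K$ with fundamental unit less than $X$ such that $E(K)$ and $E(\bQ)$ have the same rank.

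\subsection{For rational fibres}

For a rational variable, no condition is needed beyond the root number.

\begin{thm}\label{thm2}
Let $E$ be an elliptic curve over $\bQ$, and let $P\in\bQ[n]$ be a quadratic polynomial with distinct roots.
The following are equivalent.
\begin{enumerate}
\item There is $n_0\in\bQ$ with $P(n_0)\neq0$ and $w(E^{P(n_0)})=1$.
\item There are infinitely many pairwise non-isomorphic curves $E^{P(n)}$ over $\bQ$, with $n\in\bQ$, such that
$L(E^{P(n)},1)\neq0$.
\end{enumerate}
\end{thm}

\begin{proof}
The functional equation shows that 2 implies 1. For the converse, write $P(n)=a((n-\alpha)^2+h)$ with
$h\neq0$, and put $s_0=n_0-\alpha$. By Lemma \ref{rational} for $E^{P(n_0)}$, the twist of $E$ by
$P(n_0)(s^2+h)$ has non-zero central value for values $s^2+h$, $s\in\bQ$, in infinitely many square classes.
For $s\neq-s_0$ we have
\[
P(n_0)(s^2+h)=(s_0+s)^2\,P\Big(\alpha+\frac{s_0s-h}{s_0+s}\Big).
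\]
At most two square classes give the same curve up to isomorphism, so 2 follows.
\end{proof}

\noindent{\bf Example.}
Let $E=X_0(11)$, and let $P\in\bZ[n]$ be any quadratic polynomial with $11\nmid aD$. As in the proof of Corollary
\ref{cor}.3, both root numbers occur among the twists $E^{P(n)}$. Hence the surface \eqref{surface} has
infinitely many non-isomorphic rational fibres with finite Mordell--Weil group.

\end{document}
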